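\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand\S{{\mathcal S}}
\def\O{O}

\title{A short proof that monotone consecutive patterns\\ are the most avoided}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of Elizalde's theorem that, among consecutive patterns of length $m$, the monotone ones are avoided by the most permutations. The theorem was known for permutations of sufficiently large length $n$, and our argument gives it for every $n>m$. The same method shows, for every $n$, that $12\dots(m-2)m(m-1)$ is a least avoided pattern and that $134\dots m2$ is a most avoided non-overlapping pattern.
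\end{abstract}

\section{Introduction and background}

A permutation contains $\sigma$ as a consecutive pattern if some block of adjacent entries is ordered like $\sigma$, and it avoids $\sigma$ otherwise. Elizalde and Noy~\cite{EliNoy} conjectured that the patterns of length $m$ avoided by the most permutations of large length are the {\em monotone} ones, $12\dots m$ and $m\dots21$, and they proved this for $m=3$. The statement became known as the {\em Consecutive Monotone Pattern (CMP) Conjecture}.

The conjecture was settled by Elizalde~\cite{Eli}. Using the Goulden--Jackson cluster method, he writes the reciprocal of the generating function for $\sigma$-avoiding permutations as an alternating series. He then shows that its terms decrease, which requires bounds on clusters of every size, and compares smallest zeros. A second proof, for $m\ge5$, is due to Perarnau~\cite{Per}. It combines Suen's correlation inequality with an estimate for the smallest pole of the known generating function for the monotone pattern. Both proofs compare exponential growth rates, so they apply only to long permutations.

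In this paper we compare the two counting sequences directly. Looking at the first occurrence of a pattern gives a recurrence which is the same for all patterns of length $m$, up to a correction term caused by overlaps. We bound this term from below for the monotone pattern and from above for the others. The proof is self-contained and covers all $m\ge3$. It does not use the cluster method, singularity analysis, Suen's inequality, or a formula for the monotone pattern. It also gives the inequality at every length, which to our knowledge is new for general $m$.

The remainder of this section sets up the recurrence, and Section~\ref{sec:most} completes the proof of the CMP Conjecture. Sections~\ref{sec:nol} and~\ref{sec:least}, which are not needed for that proof, apply the method to the other two extremal theorems of~\cite{Eli}. Section~\ref{sec:final} discusses growth rates and an open problem.

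\subsection{Consecutive patterns}

We fix $m\ge3$, since shorter patterns are all monotone, and we write $\iota=12\dots m$. An {\em occurrence} of $\sigma\in\S_m$ in a sequence of distinct numbers is a block of $m$ adjacent entries with the same relative order as $\sigma$. The number of permutations in $\S_n$ with no occurrence of $\sigma$ is denoted by $\alpha_n(\sigma)$. It is invariant under reversal and complementation of $\sigma$, and for $n\le m$ it does not depend on $\sigma$.

For $1\le\ell\le m-1$, let $r^\sigma_\ell$ be the number of permutations in $\S_{m+\ell}$ that both begin and end with an occurrence of $\sigma$, and let $\O_\sigma$ be the set of those $\ell$ for which $r^\sigma_\ell>0$. Thus $\ell\in\O_\sigma$ exactly when the first $m-\ell$ and the last $m-\ell$ entries of $\sigma$ have the same relative order. We always have $m-1\in\O_\sigma$, and $\sigma$ is called {\em non-overlapping} if $\O_\sigma$ has no other element. If $1\in\O_\sigma$, then each step of $\sigma$ goes in the same direction as the next one, so $\sigma$ is monotone.

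We prove the following statements, as Theorems~\ref{thm:main}, \ref{thm:nol} and~\ref{thm:least} respectively. Each was obtained in~\cite{Eli} for sufficiently large $n$.
\begin{itemize}
\item If $\sigma\in\S_m$ is not monotone, then $\alpha_n(\sigma)<\alpha_n(12\dots m)$ for all $n>m$.
\item If $\sigma\in\S_m$ is non-overlapping, then $\alpha_n(\sigma)\le\alpha_n(134\dots m2)$ for all $n$.
\item If $\sigma\in\S_m$, then $\alpha_n(\sigma)\ge\alpha_n(12\dots(m-2)m(m-1))$ for all $n$.
\end{itemize}

\subsection{The first occurrence}

Decomposing at the first occurrence is a classical technique for words; see Guibas and Odlyzko~\cite{GO}. Rastegar~\cite{Ras} has used it to derive recurrences and growth rate bounds for consecutive patterns. As in~\cite{EliLin,Ras}, we work with independent uniform random variables $X_1,X_2,\dots$ in $[0,1]$. For $k\ge0$, let $E_k$ be the event that $X_{k+1}\dots X_{k+m}$ is an occurrence of $\sigma$. Define
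\begin{align*}
a^\sigma_k&=\Pr(X_1\dots X_k\text{ avoids }\sigma)=\alpha_k(\sigma)/k!,\\
d^\sigma_k&=\Pr(X_1\dots X_k\text{ avoids }\sigma,\ E_k\text{ holds, and }E_i\text{ holds for some }i<k),\\
p^\sigma_\ell&=\Pr(E_0\cap E_\ell)=r^\sigma_\ell/(m+\ell)!\qquad\text{for }\ell\in\O_\sigma.
\end{align*}
We set $a^\sigma_k=0$ for $k<0$, and we omit the superscript when the pattern is clear.

The difference $a_{k+m-1}-a_{k+m}$ is the probability that $X_{k+1}\dots X_{k+m}$ is the first occurrence of $\sigma$. The probability that $X_1\dots X_k$ avoids $\sigma$ and $E_k$ holds is $a_k/m!$, by independence. Therefore
\begin{equation}\label{eq:rec}
a_{k+m-1}-a_{k+m}=\frac{a_k}{m!}-d_k\qquad(k\ge0).
\end{equation}
In the event defining $d_k$, the earlier occurrence does not fit inside $X_1\dots X_k$, so $i=k-\ell$ for some $\ell\in\O_\sigma$. Then $X_1\dots X_{k-\ell}$ avoids $\sigma$, and the independent event $E_{k-\ell}\cap E_k$ holds. Hence
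\begin{equation}\label{eq:union}
d_k\le\sum_{\ell\in\O_\sigma}p_\ell\,a_{k-\ell}.
\end{equation}
These two facts allow us to compare any two patterns.

\begin{proposition}\label{prop:compare}
For all $\sigma,\tau\in\S_m$ and $n\ge1$,
$$a^\tau_{m+n}-a^\sigma_{m+n}\ \ge\ \sum_{k=1}^n a^\sigma_{n-k}\Bigl(d^\tau_k-\sum_{\ell\in\O_\sigma}p^\sigma_\ell\,a^\tau_{k-\ell}\Bigr).$$
\end{proposition}

\begin{proof}
Consider the formal power series $P_\sigma=\sum_k a^\sigma_kz^k$ and $D_\sigma=\sum_k d^\sigma_kz^k$. Since $a_0=\dots=a_{m-1}=1$, equation~\eqref{eq:rec} says that
$$\Bigl(1-z+\frac{z^m}{m!}\Bigr)P_\sigma=1+z^mD_\sigma.$$
The same holds for $\tau$, so $P_\tau(1+z^mD_\sigma)=P_\sigma(1+z^mD_\tau)$, that is,
$$P_\tau-P_\sigma=z^m(P_\sigma D_\tau-P_\tau D_\sigma).$$
By~\eqref{eq:union}, replacing $D_\sigma$ with $P_\sigma\sum_\ell p^\sigma_\ell z^\ell$ does not increase any coefficient of the right hand side. Now take the coefficient of $z^{m+n}$, noting that $d^\tau_0=0$.
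\end{proof}

\section{The most avoided pattern}\label{sec:most}

We apply Proposition~\ref{prop:compare} with $\tau=\iota$. As in~\cite{Eli,Per}, the point is that the overlap of $\iota$ at distance one, which has probability $1/(m+1)!$, outweighs all the overlaps of a non-monotone pattern together. The first lemma shows that an avoiding prefix does not make this overlap less likely.

\begin{lemma}\label{lem:mon}
For all $k\ge1$, we have $d^\iota_k\ge a^\iota_k/(m+1)!$.
\end{lemma}

\begin{proof}
Let $Y=\min\{X_k,\dots,X_{k+m}\}$. The event $X_k<\dots<X_{k+m}$ has probability $1/(m+1)!$, and by symmetry it is independent of $(X_1,\dots,X_{k-1},Y)$. It implies $E_{k-1}$, $E_k$ and $X_k=Y$, so
$$d^\iota_k\ge\frac{\Pr(X_1\dots X_{k-1}Y\text{ avoids }\iota)}{(m+1)!}.$$
Lowering the last entry of a sequence cannot create an occurrence of $\iota$. Since $Y\le X_k$, the numerator is at least $a^\iota_k$.
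\end{proof}

Next we bound the total weight $w_\sigma=\sum_{\ell\in\O_\sigma}p^\sigma_\ell$ of the overlaps. The inequality for $r_\ell$ in the proof below is due to Elizalde~\cite{Eli}. We derive it from Perarnau's observation~\cite{Per} that the shared entries are forced. A similar symmetry argument for the factor $\frac12$ appears in~\cite{Roy}.

\begin{lemma}\label{lem:overlaps}
If $\sigma\in\S_m$ is not monotone, then $(m+1)!\,w_\sigma$ is at most $3/5$ for $m=3$, and at most $3/4$ for $m\ge4$.
\end{lemma}

\begin{proof}
We first show that $r_\ell\le\frac12\binom{2\ell}{\ell}$. Let $\pi\in\S_{m+\ell}$ begin and end with an occurrence of $\sigma$. For $\ell<i\le m$, the rank $c_i$ of $\pi_i$ among the shared entries $\pi_{\ell+1},\dots,\pi_m$ is determined by $\sigma$ and $\ell$. Exactly $\sigma_i-c_i$ of the first $\ell$ entries of $\pi$, and exactly $\sigma_{i-\ell}-c_i$ of the last $\ell$, are smaller than $\pi_i$. Thus $\pi_i=\sigma_i+\sigma_{i-\ell}-c_i$ is forced, and so is the set $U$ of the remaining $2\ell$ values. The permutation $\pi$ is then determined by the subset $L=\{\pi_1,\dots,\pi_\ell\}$ of $U$. The sets $L$ and $U\setminus L$ have respectively $\sigma_m-c_m$ and $\sigma_{m-\ell}-c_m$ elements below $\pi_m$. These numbers differ, so a subset of $U$ and its complement cannot both arise as $L$. This proves the claim.

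Since $1\notin\O_\sigma$, we get
$$(m+1)!\,w_\sigma\le t_2+\dots+t_{m-1},\qquad\text{where}\quad t_\ell=\frac12\binom{2\ell}{\ell}\frac{(m+1)!}{(m+\ell)!}.$$
Here $t_2=3/(m+2)$, which settles the case $m=3$. For $m\ge4$,
$$\frac{t_{\ell+1}}{t_\ell}=\frac{4\ell+2}{(\ell+1)(m+\ell+1)}\le\frac{4\ell+2}{(\ell+1)(\ell+5)}\le\frac12,$$
so the sum is at most $3(2-2^{3-m})/(m+2)$. This equals $3/4$ for $m=4,5$, and it is less than $6/8$ for $m\ge6$.
\end{proof}

Finally, we need to know that $a_k$ decreases slowly. The induction below is the one familiar from the Lov\'asz Local Lemma, which was applied to consecutive patterns in~\cite{Per}. Let $K=25/16$ if $m=3$, and $K=6/5$ if $m\ge4$.

\begin{lemma}\label{lem:slow}
If $\sigma=\iota$ or $m\ge4$, then $a^\sigma_{k-j}\le Ka^\sigma_k$ for all $k\ge0$ and $0\le j\le m-1$.
\end{lemma}

\begin{proof}
Let $\lambda=1-\frac{6}{5\,m!}$. Then $\lambda^{m-1}\ge1/K$. Indeed, this is an equality for $m=3$, and for $m\ge4$ we have $\lambda^{m-1}\ge1-\frac{6(m-1)}{5\,m!}\ge\frac{17}{20}$. It therefore suffices to show that $a_n\ge\lambda a_{n-1}$ for all $n\ge1$.

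For $n\le m$ this holds because $a_n\ge1-1/m!$. For $n>m$, the induction hypothesis gives $a_{n-m}\le Ka_{n-1}$. If $m\ge4$, then by~\eqref{eq:rec},
$$a_{n-1}-a_n\le\frac{a_{n-m}}{m!}\le(1-\lambda)a_{n-1}.$$
If $\sigma=123$, then $1-\lambda=1/5$, and by~\eqref{eq:rec} and Lemma~\ref{lem:mon},
\[a_{n-1}-a_n\le\Bigl(\frac16-\frac1{24}\Bigr)a_{n-3}\le\frac{25}{128}\,a_{n-1}\le(1-\lambda)a_{n-1}.\qedhere\]
\end{proof}

The CMP Conjecture now follows.

\begin{theorem}\label{thm:main}
If $\sigma\in\S_m$ is not monotone, then
$$\alpha_n(\sigma)<\alpha_n(12\dots m)$$
for all $n>m$.
\end{theorem}

\begin{proof}
Let $\varepsilon=\frac1{16(m+1)!}$. Both $\frac{25}{16}\cdot\frac35$ and $\frac65\cdot\frac34$ are at most $\frac{15}{16}$, so the three lemmas give
$$d^\iota_k-\sum_{\ell\in\O_\sigma}p^\sigma_\ell\,a^\iota_{k-\ell}\ \ge\ \Bigl(\frac1{(m+1)!}-Kw_\sigma\Bigr)a^\iota_k\ \ge\ \varepsilon\,a^\iota_k$$
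for all $k\ge1$. By Proposition~\ref{prop:compare},
\begin{equation}\label{eq:gap}
a^\iota_{m+n}-a^\sigma_{m+n}\ge\varepsilon\sum_{k=1}^na^\sigma_{n-k}\,a^\iota_k>0
\end{equation}
for all $n\ge1$.
\end{proof}

\section{Non-overlapping patterns}\label{sec:nol}

To use Proposition~\ref{prop:compare} for other pairs of patterns, we need a lower bound to match~\eqref{eq:union}. Define
\begin{equation}\label{eq:eta}
\eta_\sigma=\max_{\ell\in\O_\sigma}\sum_{j\in\O_\sigma}\Pr(E_0\mid E_j\cap E_{j+\ell}).
\end{equation}
The term indexed by $j$ is at most $1/j!$, because $E_0$ prescribes the relative order of $X_1,\dots,X_j$, which is independent of $E_j\cap E_{j+\ell}$.

\begin{lemma}\label{lem:lower}
For all $\sigma\in\S_m$ with $m\ge4$ and all $k\ge1$,
$$d_k\ge\Bigl(1-\frac65\eta_\sigma\Bigr)\sum_{\ell\in\O_\sigma}p_\ell\,a_{k-\ell}.$$
\end{lemma}

\begin{proof}
We can write $d_k$ as the sum, over $\ell\in\O_\sigma$ with $\ell\le k$, of the probability that $E_k$ holds and that $k-\ell$ is the least $i$ for which $E_i$ holds. Fix $\ell$, and put $i=k-\ell$. With probability $a_ip_\ell$, the sequence $X_1\dots X_i$ avoids $\sigma$ and $E_i\cap E_k$ holds. From this event we must remove the outcomes where $E_{i-j}$ also holds for some $j\in\O_\sigma$. By independence and Lemma~\ref{lem:slow}, their probability is at most
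\[\sum_{j\in\O_\sigma}a_{i-j}\,p_\ell\Pr(E_0\mid E_j\cap E_{j+\ell})\le\frac65\eta_\sigma\,a_ip_\ell.\qedhere\]
\end{proof}

Suppose that $x$ entries of $\sigma$ are smaller than both $\sigma_1$ and $\sigma_m$, and that $y$ entries are larger than both, so that $x+y\le m-2$. We call the unordered pair $\{x,y\}$ the {\em type} of $\sigma$. Part~(i) of the next lemma is from~\cite{Dot,DR}, and parts~(ii) and~(iii) follow from results in~\cite{Eli}. We include proofs of all three.

\begin{lemma}\label{lem:type}
\begin{enumerate}
\item[(i)] If $\sigma,\tau\in\S_m$ are non-overlapping and of the same type, then $\alpha_n(\sigma)=\alpha_n(\tau)$ for all $n$.
\item[(ii)] For $m\ge4$, the number $r^\sigma_{m-1}$ is $1$ for type $\{0,0\}$, is $m$ for type $\{0,1\}$, and is at least $2m$ for every other type.
\item[(iii)] For type $\{0,m-2\}$ we have $r^\sigma_{m-1}=\binom{2m-3}{m-2}$. If $m\ge5$, then $r^\sigma_{m-1}\le\frac67\binom{2m-3}{m-2}$ for every other type.
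\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we may assume, after reversing and complementing if needed, that $\sigma_1=\tau_1$ and $\sigma_m=\tau_m$. By inclusion-exclusion, it suffices to show that the number of permutations with occurrences in a prescribed set of blocks is the same for both patterns. If two of the blocks share more than one position, both numbers are zero. Otherwise, rearranging the interior entries of each block gives a bijection.

For the other parts, consider two occurrences sharing one entry. Interleaving the entries below it, and then those above it, shows that $r^\sigma_{m-1}$ equals
$$f(x,y)=\binom{m-1+x-y}{x}\binom{m-1+y-x}{y}.$$
This symmetric function increases in each variable, since for $x+y\le m-3$,
$$\frac{f(x,y+1)}{f(x,y)}=\frac{m-1-y}{m-1+x-y}\cdot\frac{m+y-x}{y+1}>\frac12\cdot2.$$
Now (ii) follows from $f(0,0)=1$, $f(0,1)=m$, $f(0,2)=\binom{m+1}2$ and $f(1,1)=(m-1)^2$.

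When $x+y=m-2$, we have $f(x,y)=g_xg_y$ with $g_x=\binom{2x+1}{x}$, and in particular $f(0,m-2)=g_{m-2}$. By monotonicity, it is enough to prove the inequality in (iii) when $x+y=m-2$ and $x,y\ge1$. The ratio $g_{x+1}/g_x=(4x+6)/(x+2)$ is increasing, and it is at least $7/2$ for $x\ge2$. Hence $g_xg_y\le g_1g_{m-3}\le\frac67g_{m-2}$.
\end{proof}

A pattern whose only descent is its last step is non-overlapping. This applies to $134\dots m2$, which has type $\{0,m-2\}$, and to $12\dots(m-2)m(m-1)$, which has type $\{0,1\}$.

\begin{theorem}\label{thm:nol}
If $\sigma\in\S_m$ is non-overlapping, then $\alpha_n(\sigma)\le\alpha_n(134\dots m2)$ for all $n$.
\end{theorem}

\begin{proof}
Let $\tau=134\dots m2$. By Lemma~\ref{lem:type}(i), we may assume that $\sigma$ and $\tau$ have different types, which forces $m\ge4$. By Proposition~\ref{prop:compare} and Lemma~\ref{lem:lower} applied to $\tau$, it suffices to check that
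$$r^\sigma_{m-1}\le\Bigl(1-\frac{6}{5(m-1)!}\Bigr)r^\tau_{m-1}.$$
For $m\ge5$ this follows from Lemma~\ref{lem:type}(iii), since $\frac67<\frac{19}{20}$. For $m=4$ the right hand side is $8$. The patterns of type $\{1,1\}$, namely $2143$, $2413$ and their reversals, all overlap at distance $2$. So $\sigma$ has type $\{0,0\}$ or $\{0,1\}$, and the left hand side is at most $4$.
\end{proof}

\section{The least avoided pattern}\label{sec:least}

For large $n$, the next theorem was conjectured by Nakamura~\cite{Nak} and proved in~\cite{Eli}. We divide the proof into cases according to the smallest overlap, as is done there.

\begin{theorem}\label{thm:least}
If $\sigma\in\S_m$, then $\alpha_n(\sigma)\ge\alpha_n(12\dots(m-2)m(m-1))$ for all $n$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} covers the monotone patterns, and Lemma~\ref{lem:type}(i) covers the non-overlapping patterns of type $\{0,1\}$. Let $\sigma$ be any other pattern, so that $m\ge4$ and $1\notin\O_\sigma$.

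The only overlap of $12\dots(m-2)m(m-1)$ has probability $q=m/(2m-1)!$. By Proposition~\ref{prop:compare}, with $\sigma$ in the role of $\tau$, it suffices to show that $d^\sigma_k\ge q\,a^\sigma_{k-m+1}$ for $k\ge m-1$. For such $k$, Lemma~\ref{lem:slow} gives $a^\sigma_{k-\ell}\ge\frac56a^\sigma_{k-m+1}$ for all $\ell\in\O_\sigma$. By Lemma~\ref{lem:lower}, it therefore remains to prove that
\begin{equation}\label{eq:least}
\Bigl(\frac56-\eta_\sigma\Bigr)\frac{w_\sigma}{q}\ge1.
\end{equation}

Suppose first that $2\notin\O_\sigma$. Then $\eta_\sigma\le\sum_{j\ge3}1/j!<1/3$, so we only need $w_\sigma\ge2q$. If $\O_\sigma\ne\{m-1\}$, then $w_\sigma\ge\frac1{(2m-2)!}+\frac1{(2m-1)!}=2q$. If $\O_\sigma=\{m-1\}$, then the first and last steps of $\sigma$ go in opposite directions, so its type is not $\{0,0\}$, and Lemma~\ref{lem:type}(ii) gives $w_\sigma\ge2q$.

Suppose next that $2\in\O_\sigma$ and $m\ge5$. Then~\eqref{eq:least} holds because $\eta_\sigma\le\sum_{j\ge2}1/j!<3/4$ and
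$$\frac{w_\sigma}{q}\ge\frac{(2m-1)!}{m\,(m+2)!}\ge\frac{(2m-1)(2m-2)}{m}>12.$$

Finally, let $m=4$ and $\O_\sigma=\{2,3\}$. By Lemma~\ref{lem:type}(ii), $r_3\ge4$ unless $\sigma$ is $1324$ or its reversal, in which case the permutations $132546$ and $142536$ show that $r_2\ge2$. Either way, $w_\sigma/q=(7r_2+r_3)/4\ge11/4$.

To bound the term $j=2$ of~\eqref{eq:eta}, fix the relative order of $X_3,\dots,X_{\ell+6}$. There are $(\ell+5)(\ell+6)$ equally likely ways to insert $X_1$ and $X_2$ into this order. Since $E_0$ prescribes the order of $X_1,\dots,X_4$, an insertion satisfying $E_0$ is determined by how $X_1,X_2$ interleave with $X_5,\dots,X_{\ell+6}$, so there are at most $\binom{\ell+4}2$ such insertions. For $\ell\in\{2,3\}$, the resulting probability is at most $7/24$. Thus $\eta_\sigma\le\frac7{24}+\frac16=\frac{11}{24}$, and the left hand side of~\eqref{eq:least} is at least $\frac38\cdot\frac{11}4>1$.
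\end{proof}

\section{Final remarks}\label{sec:final}

The proofs in~\cite{Eli,Per} establish a strict inequality between the growth rates $\rho_\sigma=\lim_n(a^\sigma_n)^{1/n}$. This can also be read off from~\eqref{eq:gap}. Independence gives $a^\sigma_{n+k}\le a^\sigma_na^\sigma_k$, so by Fekete's lemma the limit exists and $a^\sigma_n\ge\rho_\sigma^n$ for all $n$. Clearly $\rho_\iota\le1$, and $\rho_\iota>0$ by Lemma~\ref{lem:slow}.

\begin{corollary}
If $\sigma\in\S_m$ is not monotone, then $\rho_\sigma\le(1-\varepsilon)\rho_\iota$, where $\varepsilon=\frac1{16(m+1)!}$.
\end{corollary}

\begin{proof}
For $0<z<1/\rho_\iota$, the series $P_\iota(z)$ converges, and so does $P_\sigma(z)$ by Theorem~\ref{thm:main}. By~\eqref{eq:gap},
$$P_\iota(z)-1\ge P_\iota(z)-P_\sigma(z)\ge\varepsilon z^mP_\sigma(z)\bigl(P_\iota(z)-1\bigr).$$
Hence $\varepsilon z^m\le1/P_\sigma(z)\le1-\rho_\sigma z$. Now let $z$ tend to $1/\rho_\iota$, which is at least $1$.
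\end{proof}

Because our inequalities hold at every length, they also compare the waiting times studied by Elizalde and Lin~\cite{EliLin}. If $T_\sigma$ is the position where the first occurrence of $\sigma$ in $X_1X_2\dots$ ends, then $\Pr(T_\sigma>n)=a^\sigma_n$. Among patterns of length $m$, the time $T_\sigma$ is therefore stochastically largest for $12\dots m$ and smallest for $12\dots(m-2)m(m-1)$.

Elizalde~\cite{Eli} asks for a combinatorial proof of the CMP Conjecture, such as an explicit injection from $\sigma$-avoiding to $\iota$-avoiding permutations of the same length. Theorem~\ref{thm:main} shows that an injection exists at every length, but our argument does not construct one.

\end{document}
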